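\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\S{\mathbb{S}}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\SO{\mathrm{SO}(3)}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\LARGE Free boundary minimal annuli immersed\\[0.2cm] in almost round balls}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{7mm}

\begin{quote}
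{\small\noindent{\bf Abstract}\hspace{0.1cm}
We prove that every Riemannian $3$-ball close enough to the Euclidean unit ball contains infinitely many non-congruent immersed free boundary minimal annuli, none of them a multiple cover. Their number grows at least quadratically with the area. No symmetry, analyticity or genericity is assumed, so the result applies to all convex bodies near the round one, and to all small geodesic balls of any Riemannian $3$-manifold. It extends a theorem of Fern\'andez, Hauswirth and Mira on the round ball. The proof reduces the problem to a degenerate Hamiltonian system, and shows that every small reversible perturbation of this system has infinitely many closed orbits.

\smallskip
\noindent\emph{Keywords}: minimal surfaces, free boundary, critical catenoid, normal forms, periodic orbits.}
\end{quote}

\section{Introduction}

Let $g$ be a Riemannian metric on the closed unit ball $\B^3\subset\R^3$. A minimal surface immersed in $(\B^3,g)$ has \emph{free boundary} if its boundary lies in $\partial\B^3$ and it is orthogonal to $\partial\B^3$ there. For the Euclidean metric $g_0$, Nitsche \cite{Nit} showed that all such disks are flat, and raised the question of whether all such annuli are critical catenoids. This is true for embedded annuli, as conjectured by Fraser and Li \cite{FL} and recently proved by Parise and Zhu \cite{PZ} and, independently, by Chodosh and Gianocca.

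For immersed annuli it is false. Fern\'andez, Hauswirth and Mira \cite{FHM} found infinitely many non-rotational examples by means of elliptic functions, and Kapouleas and McGrath \cite{KM} obtained an infinite family by gluing. Related annuli with spherical curvature lines, minimal or of constant mean curvature, exist in balls of space forms \cite{Ce,CFM1,CFM2}. All these constructions use the rotational symmetry of the ambient ball. Without it, a strictly convex body still contains an embedded free boundary minimal annulus, by Maximo, Nunes and Smith \cite{MNS}; see \cite{KS,Sch} for min-max constructions. These embedded annuli have bounded area \cite{FL}. There are also infinitely many free boundary minimal surfaces, by Wang \cite{Wa}, but their topology is not controlled.

In this paper we show that the existence theorem of \cite{FHM} survives \emph{every} small deformation of the ball. We call an immersed surface \emph{prime} if it is not a non-trivial covering of another immersed surface. Two immersions are \emph{congruent} if they differ by a reparametrization and an isometry of $g$.

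\begin{theorem}\label{main}
There exist an integer $m_0$ and $\varepsilon>0$ with the following property. If $g$ is a smooth metric on $\B^3$ with $\|g-g_0\|_{C^{m_0}}<\varepsilon$, then there are infinitely many pairwise non-congruent prime free boundary minimal annuli immersed in $(\B^3,g)$.

These annuli have unbounded area and uniformly bounded second fundamental form. For some $c=c(g)>0$ and all large $a$, at least $c\,a^2$ of them have area at most $a$.
\end{theorem}

The annuli of \cite{FHM} are indexed by the rational numbers of an interval, and their areas are comparable to the denominators. So, Theorem \ref{main} also preserves the growth rate of that family.

\begin{corollary}\label{cor:balls}
The conclusion of Theorem \ref{main} holds in:
\begin{enumerate}
\item every smooth convex body of $\R^3$ whose boundary is close enough to $\S^2$ in $C^{m_0+1}$;
\item every geodesic ball of radius $r<r_0$ in any closed Riemannian $3$-manifold, where $r_0>0$ depends only on the manifold.
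\end{enumerate}
\end{corollary}

Non-compact examples, which were also found in \cite{FHM} for $g_0$, persist as well.

\begin{corollary}\label{cor:strips}
For $g$ as in Theorem \ref{main}, there is a complete free boundary minimal strip immersed in $(\B^3,g)$ that does not cover any compact surface.
\end{corollary}

One cannot prove Theorem \ref{main} by perturbing the annuli of \cite{FHM} one at a time with the implicit function theorem, because the admissible size of $g-g_0$ then shrinks as the area grows. The difficulty is caused by the rotations of the round ball. A long minimal strip that winds around a catenoid has an axis at each moment, and once the metric is perturbed this axis drifts slowly over $\S^2$, in a way on which we make no assumption.

We treat the drift by an alternative. After averaging, it is governed by an even Hamiltonian $h$ on $\S^2$. If $h$ is almost constant, the system is much closer to the symmetric one than we knew, and we average again at a finer scale. If not, we prove that the drift has closed trajectories with non-constant period, and this removes the degeneracy. Long closed orbits exist in both cases.

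The reduction of elliptic problems on strips to finite-dimensional Hamiltonian systems goes back to Kirchg\"assner \cite{Ki} and Mielke \cite{Mi}; as in Faye and Scheel \cite{FS}, we carry it out on a space of paths. The use of an averaged Hamiltonian to remove a degeneracy is due to Arnold \cite{Ar}, who assumes that it is non-degenerate. A dichotomy between degenerate and non-degenerate normal forms is used for invariant tori by Eliasson, Fayad and Krikorian \cite{EFK}. We close up the orbits by the method of Birkhoff and Lewis \cite{BL} and Weinstein \cite{We}. From \cite{FHM} we need one fact, stated as Theorem \ref{th:fhm}.

The paper is organized as follows. In Section \ref{sec:strips} we describe the minimal strips that stay near critical catenoids as the orbits of a vector field in dimension five, and in Section \ref{sec:ham} we put this vector field in Hamiltonian form. Section \ref{sec:period} studies the periods of even Hamiltonians on $\S^2$. In Section \ref{sec:normal} we prove the alternative above, and in Section \ref{sec:closed} we use it to find closed orbits. In Section \ref{sec:proof} we prove Theorem \ref{main} and its corollaries, and discuss the case of arbitrary convex bodies, which we do not settle.

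\section{Minimal strips near the critical catenoid}\label{sec:strips}

Let $g$ be close to $g_0$, and let $n_g$ be the outer $g$-unit normal of $\partial\B^3$. The map
$$x\mapsto x+(|x|-1)\big(n_g(x/|x|)-x/|x|\big),$$
cut off so as to be the identity near the origin, is a diffeomorphism of $\B^3$ close to the identity. After pulling $g$ back by it, we may assume that \emph{the radial direction is $g$-orthogonal to $\partial\B^3$}.

\subsection{A moving frame}

Let $s_0>0$ satisfy $s_0\tanh s_0=1$, and put $a_0=1/(s_0\cosh s_0)$. The critical catenoid is obtained by rotating around the $x_3$-axis the curve
$$P_0(s)=a_0(\cosh s,0,s),\qquad |s|\le s_0,$$
whose unit normal is $N=(\sech s,0,-\tanh s)$. Let $\kappa={\rm diag}(1,-1,-1)\in\SO$. For $\zeta\in\R^3$ we write $\hat\zeta$ for the matrix of $x\mapsto\zeta\times x$.

Choose a $\kappa$-invariant vector field on the plane $x_2=0$ that has positive $N$-component along $P_0$ and equals $\pm e_2\times x$ near $P_0(\pm s_0)$. Let $P(s,u)$ be the image of $P_0(s)$ under its flow at time $u$. Then $P(-s,u)=\kappa P(s,u)$, the points $P(\pm s_0,u)$ lie in $\S^2$, and $P_s$ is radial at them. The function $w(s)=\langle P_u(s,0),N(s)\rangle$ is positive and even.

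On $\cS=[-s_0,s_0]\times\R$ we consider maps of the form
\begin{equation}\label{ansatz}
X(s,v)=R(v)\,P(s,u(s,v)),\qquad R'=R\,(\hat e_3+b(v)\,\hat e_1),
\end{equation}
where $R(v)\in\SO$ and $u,b$ are small. They are immersions into $\B^3$ with boundary in $\S^2$. They meet $\S^2$ orthogonally if and only if $u_s=0$ on $\partial\cS$. Let $\cH_g$ be the mean curvature of $X$ with respect to $g$, multiplied by $a_0^2\cosh^2s/w$. It is a smooth function of $s,R,b,b'$ and the $2$-jet of $u$, and for $g=g_0$ it does not depend on $R$. Set
$$\cL u=w^{-1}(\partial_s^2+2\sech^2s)(wu),\qquad \varphi_1=\frac{\langle e_2\times P_0,N\rangle}{w}=\frac{a_0(\sinh s+s\sech s)}{w}.$$
With Neumann conditions, $\cL$ is self-adjoint in $L^2(w^2ds)$.

\begin{lemma}\label{lem:linear}
For a suitable orientation, the linearization of $\cH_{g_0}$ at $u=b=0$ is
$$u_{vv}+\cL u-b\,\varphi_1.$$
The two largest eigenvalues of $\cL$ are $\nu^2>1$, with a positive even eigenfunction $\varphi_0$, and $1$, with eigenfunction $\varphi_1$. All the others are negative.
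\end{lemma}

\begin{proof}
The Jacobi operator of the catenoid is $(a_0\cosh s)^{-2}(\partial_s^2+\partial_v^2+2\sech^2s)$, and this gives the terms in $u$. Write $R=e^{v\hat e_3}e^{\hat\zeta}$. To first order, \eqref{ansatz} gives $\zeta_1'=\zeta_2+b$ and $\zeta_2'=-\zeta_1$, and $\zeta$ displaces the catenoid by $\zeta_2w\varphi_1$ in the normal direction. When $b=0$ this is a rigid motion, so $\cL\varphi_1=\varphi_1$. In general it contributes $(\zeta_2''+\zeta_2)\varphi_1=-b\varphi_1$.

The function $\varphi_1$ is constant near $\pm s_0$ and has exactly one zero, so it is the second Neumann eigenfunction. The third one has two interior zeros. Since $(1-s\tanh s)/w$ is a positive solution of $\cL u=0$ on $(-s_0,s_0)$, Sturm's comparison theorem shows that the third eigenvalue is negative.
\end{proof}

Let $u_1(v)$ be the coefficient of $\varphi_1$ in the eigenfunction expansion of $u(\cdot,v)$. The function $b$ is at our disposal, and we use it to make the frame follow the surface. Specifically, we study the system formed by \eqref{ansatz} and
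\begin{equation}\label{system}
\cH_g=0,\qquad u_s|_{\partial\cS}=0,\qquad b=2u_1.
\end{equation}
The linearized equation for $u_1$ is then $u_1''-u_1=0$, so the only oscillating mode is $\varphi_0$. The system is invariant under
\begin{equation}\label{reverse}
\big(R(v),u(s,v)\big)\mapsto\big(R(-v)\kappa,\,u(-s,-v)\big),
\end{equation}
which replaces $X(s,v)$ by $X(-s,-v)$.

\subsection{Reduction to a vector field}

Let $\cP=\SO\times\{y\in\R^2:|y|\le3\}\subset\R^{11}$, and let $\cP'$ be the part where $|y|<2$. For $z=(R,y_1,y_2)$ we put
$$Z_0(z)=(R\hat e_3,\ \nu y_2,\ -\nu y_1),\qquad \iota(z)=(R\kappa,\ y_1,\ -y_2).$$
The flow of $Z_0$ consists of linear isometries of $\R^{11}$. We fix an integer $k\ge10$. In this section, the constants $C$ do not depend on $\delta$ or $g$.

\begin{proposition}\label{pro:reduction}
Let $\delta>0$ be small and $\|g-g_0\|_{C^{2k+4}}\le\delta^2$. There are a vector field $Z$ on $\cP$ and a map $z\mapsto U_z\in C^{2,1/2}([-s_0,s_0]\times[-1,1])$, both of class $C^{k-1}$, such that:
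\begin{enumerate}
\item Along each orbit $z(v)=(R(v),y(v))$ of $Z$ we have $y_1'=\nu y_2$ and $U_{z(v)}(\cdot,v')=U_{z(v+v')}(\cdot,0)\perp\varphi_0$. While $z(v)\in\cP'$, the frame $R$ and the function
\begin{equation}\label{defu}
u(s,v)=\delta\big(y_1(v)\varphi_0(s)+U_{z(v)}(s,0)\big)
\end{equation}
solve \eqref{ansatz} and \eqref{system}.
\item The $C^{k-1}$ norms of $Z-Z_0$ and $U$ are at most $C\delta$. As $g\to g_0$ in $C^{2k+4}$, both $Z$ and $U$ converge in $C^{k-2}$ to those of $g_0$.
\item $\iota_*Z=-Z$ and $U_{\iota z}(s,v)=U_z(-s,-v)$.
\item Every solution on $\cS$ with $\|u\|_{C^3}\le\delta/C$ comes from an orbit contained in $\cP'$.
\item If $g=g_0$, then $Z=(R\hat e_3,Z^y(y))$, and $U_z$ depends only on $y$ and is even in $s$. Both $Z^y$ and $U$ vanish at $y=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $u=\delta(y_1\varphi_0+U)$ with $U(\cdot,v)\perp\varphi_0$, and define $y_2,q$ by $y_1'=\nu y_2$ and $y_2'=-\nu y_1+q$. The $2$-jet of $u$ is then expressed through $y$ and $W=(q,U)$, and our system becomes
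\begin{align}
\cA W&:=\nu q\varphi_0+U_{vv}+\cL U-2U_1\varphi_1=\cN(z,W),\label{fast}\\
z'&=Z_0(z)+(2\delta U_1R\hat e_1,\ 0,\ q).\label{slow}
\end{align}
Here $\cN$ is local in $v$ and contains no derivatives of $z$. We extend it to all $3\times3$ matrices $R$ by a projection onto $\SO$ and a cutoff. We take $z$ and $q$ in $C^{0,1/2}(\R)$, and $U$ in $C^{2,1/2}(\cS)$ with Neumann conditions; all these are spaces of bounded functions. By Lemma \ref{lem:linear}, on bounded sets the map $\cN$, with values in $C^{0,1/2}(\cS)$, has $C^{2k}$ norm at most $C(\delta+\delta^{-1}\|g-g_0\|_{C^{2k+4}})\le C\delta$.

{\bf Step 1:} \emph{Solving \eqref{fast} for an arbitrary path $z$.}

On the orthogonal complement of $\varphi_0$, the operator $U\mapsto\cL U-2U_1\varphi_1$ equals $-B^2$, where $B\ge2\eta$ for some $\eta>0$. Convolution in $v$ with $-(2B)^{-1}e^{-B|v|}$ inverts $\partial_v^2-B^2$. With the Schauder estimates, this shows that $\cA$ is an isomorphism onto $C^{0,1/2}(\cS)$. Its inverse is also bounded for the weighted norms
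$$\|\cdot\|_\eta=\sup_{j\in\Z}\ e^{-\eta|j|}\,\|\cdot\|_{\{|v-j|\le1\}},$$
where the norm on the right is the relevant H\"older norm.

Let $z$ lie in a fixed large ball of $C^{0,1/2}(\R;\R^{11})$. By the contraction principle, \eqref{fast} has a unique solution $W[z]$ of norm at most $1$. The map $W[\cdot]$ commutes with translations in $v$ and has $C^{2k}$ norm at most $C\delta$. Since $\cN$ is local, it is also $C\delta$-Lipschitz in the weighted norms, and so
\begin{equation}\label{weighted}
\|W[z]-W[\tilde z]\|_\eta\le C\delta\,\|z-\tilde z\|_\eta.
\end{equation}

{\bf Step 2:} \emph{Localization.}

Let $\chi_\ell(v)$ be cutoff functions with uniformly bounded derivatives, equal to $1$ on $[-\ell,\ell]$ and supported in $[-\ell-1,\ell+1]$. Let $W^\ell[z]$ be the restriction of $W[\chi_\ell z]$ to $|v|\le1$. By \eqref{weighted}, $W^\ell[z]$ converges to the restriction of $W[z]$, and $W^{\ell+1}-W^\ell$ has $C^0$ norm at most $C\delta e^{-\eta\ell}$. Its $C^{2k}$ norm is at most $C\delta$. Interpolating along lines, we obtain on the ball of half the radius
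\begin{equation}\label{telescope}
\|W^{\ell+1}-W^\ell\|_{C^k}\le C\delta\,e^{-\eta\ell/2}.
\end{equation}

{\bf Step 3:} \emph{The vector field.}

Fix a radial cutoff $\chi(y)$, equal to $1$ for $|y|\le2$ and to $0$ for $|y|\ge5/2$. For a path $z$ with $W[z]=(q,U)$, put
$$K[z]=\chi(y(0))\,\big(2\delta U_1(0),\ q(0)\big)\in\R^2.$$
Consider the maps $f:\cP\to\R^2$ that vanish for $|y|\ge5/2$ and satisfy $\|f\|_{C^k}\le\varepsilon_1$. The vector field $Z_f=Z_0+(f_1R\hat e_1,0,f_2)$ is complete on $\cP$. Let $z^f(\cdot\,;z_0)$ be its orbit through $z_0$, and define $\hat f(z_0)=K[z^f(\cdot\,;z_0)]$.

We fix $\varepsilon_1$ small in terms of $\eta$ and $k$. Since the flow of $Z_0$ is isometric, Gronwall's inequality shows that $z_0\mapsto\chi_\ell\,z^f(\cdot\,;z_0)\in C^1(\R)$ has $C^k$ norm at most $Ce^{\eta\ell/4}$. Summing \eqref{telescope}, we get $\|\hat f\|_{C^k}\le C\delta\le\varepsilon_1$. Gronwall's inequality also gives $\|z^f-z^{\tilde f}\|_\eta\le C\|f-\tilde f\|_{C^0}$. So, by \eqref{weighted}, $f\mapsto\hat f$ is a contraction in $C^0$. Its iterates are bounded in $C^k$, and hence converge in $C^{k-1}$ to a fixed point $f$.

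Let $Z=Z_f$, and let $U_{z_0}$ be the $U$-component of $W[z^f(\cdot\,;z_0)]$ on $|v|\le1$. Orbits of $Z$ satisfy \eqref{slow} wherever $\chi=1$, which proves (1). The bounds in (2) follow from the same summation. As $g\to g_0$, the map $W[\cdot]$ converges uniformly. Hence so do $f$ and $U$, and interpolation completes the proof of (2).

{\bf Step 4:} \emph{Uniqueness.}

Let $z,\tilde z$ be paths in $\cP$ with $z(0)=\tilde z(0)$ that solve \eqref{fast} and \eqref{slow}, with the last term of \eqref{slow} multiplied by $\chi(y)$. Variation of constants and \eqref{weighted} give $\|z-\tilde z\|_\eta\le C\delta\|z-\tilde z\|_\eta$, so $z=\tilde z$. This proves (4), and (3) follows from the symmetry \eqref{reverse}. Finally, if $g=g_0$, then $\cN$ does not depend on $R\in\SO$, vanishes when $y=0$ and $W=0$, and is even in $s$ whenever $U$ is. For even $U$ we have $U_1=0$. This gives (5).
\end{proof}

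\subsection{Recovering the orbit from the surface}

Each orbit contained in $\cP'$ defines, by \eqref{ansatz} and \eqref{defu}, a complete free boundary minimal strip. We need to know that different orbits define different strips. We say that two orbits are \emph{$\varrho$-close} if, after reparametrization by homeomorphisms of $\R$, they stay within distance $\varrho$ for all times.

\begin{lemma}\label{lem:faithful}
If $\delta$ is small, there is $C_\delta$ with the following property. Let $X,\tilde X$ be the strips of two orbits $z,\tilde z$ contained in $\cP'$. Suppose that $\tilde X=F\circ X\circ\psi$, where $\psi$ and $F$ are diffeomorphisms of $\cS$ and $\B^3$, and $\|F-{\rm id}\|_{C^1}\le\varrho\le\delta$. Then $\tilde z$ or $\iota\tilde z$ is $C_\delta\varrho$-close to $z$.

If moreover $F={\rm id}$ and $\tilde z=z$, then either $\psi(s,v)=(s,v+v_0)$ and $z(v+v_0)\equiv z(v)$, or $\psi(s,v)=(-s,v_0-v)$.
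\end{lemma}

\begin{proof}
Below, $o(1)$ refers to $\delta\to0$. Corresponding pieces of unit size of $X$ and $\tilde X$ are $o(1)$-close to each other, and to pieces of critical catenoids. A point on the waist of a critical catenoid determines its frame up to right multiplication by $\kappa$. So, after applying \eqref{reverse} to $\tilde X$ if necessary, we can write
$$\tilde R(\tilde v)=R(v)\,e^{\hat\zeta},\qquad \zeta=(\zeta_1,\zeta_2,0)=o(1),$$
where $v,\zeta$ are $C^1$ functions of $\tilde v$ and $\psi(s,\tilde v)=(s,v)+o(1)$.

The curve $\tilde X(\cdot,\tilde v)$ is the section of $F\circ X$ by the plane $\tilde R\{x_2=0\}$. On the catenoid, turning the frame by $\zeta$ changes the graph function of this section by $-\zeta_2\varphi_1$ to first order. Since $X$ is $C^2$-close to the catenoid,
$$\tilde u(\cdot,\tilde v)=u(\cdot,v)-\zeta_2\varphi_1+o(1)|\zeta|+O(\varrho).$$
In particular $\tilde b-b=-2\zeta_2+o(1)|\zeta|+O(\varrho)$. Comparing the equations of $R$ and $\tilde R$, we get $dv/d\tilde v=1+o(1)|\zeta|$ and
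$$(\zeta_1',\zeta_2')=(\zeta_2+\tilde b-b,\,-\zeta_1)+o(1)|\zeta|=(-\zeta_2,-\zeta_1)+o(1)|\zeta|+O(\varrho).$$
The linear part has eigenvalues $\pm1$, and $\zeta$ is bounded on $\R$. Thus $\sup|\zeta|\le o(1)\sup|\zeta|+C\varrho$, that is, $\zeta=O(\varrho)$. So the two sections, and the tangent planes along them, differ by $O(\varrho)$. Together with the frames they determine $u$ and $u_v$, and hence $y$. This proves the first claim.

If $\varrho=0$, then $\zeta=0$, $v=\tilde v+v_0$ and $\tilde z(\tilde v)=z(\tilde v+v_0)$. As $X$ is locally injective, $\psi$ is this translation. Undoing \eqref{reverse} gives the other possibility.
\end{proof}

\section{The Hamiltonian structure}\label{sec:ham}

For $z\in\cP'$, let $X_z$ be the piece of minimal strip, defined for small $|v|$, that is given by the orbit through $z$. Let $\gamma_z=X_z(\cdot,0)$, and let $n_z$ be the unit conormal of $X_z$ along $\gamma_z$ that points towards $v>0$. We define a $1$-form on $\cP'$ by
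$$\lambda_g(\xi)=\int_{\gamma_z}g(\partial_\xi\gamma_z,\,n_z)\,d\ell,\qquad \xi\in T_z\cP'.$$
By Proposition \ref{pro:reduction}, $\iota^*\lambda_g=-\lambda_g$, and $\lambda_g\to\lambda_{g_0}$ in $C^{k-3}$ as $g\to g_0$.

\begin{lemma}\label{lem:kernel}
The vector field $Z$ lies in the kernel of $d\lambda_g$.
\end{lemma}

\begin{proof}
Let $\phi_v$ be the flow of $Z$. The part of $X_z$ between $0$ and $v$ has area
$$S_v(z)=\int_0^v\lambda_g(Z)(\phi_{v'}z)\,dv'.$$
It is minimal and orthogonal to $\partial\B^3$, so the first variation formula gives $dS_v=\phi_v^*\lambda_g-\lambda_g$. Differentiating at $v=0$, we see that $d(\lambda_g(Z))$ is the Lie derivative of $\lambda_g$ along $Z$. The claim follows from Cartan's formula.
\end{proof}

\subsection{The round ball}

We use the following result. It is contained in Proposition 7.1 and in Theorem 7.4 of \cite{FHM} and its proof.

\begin{theorem}[Fern\'andez, Hauswirth, Mira]\label{th:fhm}
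There is a real analytic family $\Sigma_r$, $r\in(0,1)$, of non-rotational free boundary minimal strips in $(\B^3,g_0)$ with these properties. The reflection in $x_3=0$ preserves $\Sigma_r$ and interchanges its boundary curves. A translation of the parameter strip acts on $\Sigma_r$ as the rotation of angle $2\pi\,{\rm Per}(r)$ around the $x_3$-axis, and ${\rm Per}$ is real analytic and not constant. As $r\to0$, these translations stay bounded, and $\Sigma_r$ converges smoothly to the universal cover of the critical catenoid.
\end{theorem}

Let $\T=\R/2\pi\Z$, and let $\sigma$ be the coefficient of $\hat e_3$ in the form $R^{-1}dR$ on $\SO$.

\begin{proposition}\label{pro:round}
Let $g=g_0$ and let $\delta$ be small. A region of $\cP'$ has coordinates $(R,I,t)\in\SO\times J\times\T$, with $J\subset(0,\infty)$ a compact interval, in which $\iota(R,I,t)=(R\kappa,I,-t)$ and
$$d\lambda_{g_0}=d\big(I\sigma-H_0(I)\,dt\big),\qquad H_0''\neq0\ \text{ on }J.$$
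\end{proposition}

\begin{proof}
By item (5) of Proposition \ref{pro:reduction}, $\lambda_{g_0}$ is invariant under left translations of $\SO$. At $R={\rm Id}$, its value on the infinitesimal rotation $\hat\zeta$ is $\langle\zeta,\int\gamma_z\times n_z\,d\ell\rangle$. This integral is vertical, because the strip is symmetric with respect to $x_3=0$. Therefore
$$\lambda_{g_0}=I(y)\,\sigma+\beta,$$
where $\beta$ is a $1$-form in $y$, and $I$ is close to $\int a_0^2\cosh^2s\,ds>0$.

The area integrand of $e^{v\hat e_3}P(s,u)$ is
$$\mathcal F=\big(\langle P,e_1\rangle^2\,|P_s+u_sP_u|^2+|P_s\times P_u|^2u_v^2\big)^{1/2},$$
and $\beta=\int(\partial\mathcal F/\partial u_v)\,d_yu\,ds$. By \eqref{defu}, $\beta=\delta^2(c_0\,y_2\,dy_1+O(\delta))$ in $C^1$, with $c_0>0$. So $d\beta$ is an area form, and Lemma \ref{lem:kernel} gives $d\beta(Z^y,\cdot)=dI$.

The field $Z^y$ vanishes at $0$ and is $C^1$-close to a linear rotation field. Thus $I$ has a non-degenerate extremum at $0$, and the nearby orbits of $Z^y$ are closed level curves of $I$. Let $\Theta(I)$ be their period. Let $t\in\T$ be $2\pi/\Theta$ times the time elapsed since the half-axis $\{y_2=0,\,y_1>0\}$. Then $\iota$ reverses $t$, and $d\beta=(\Theta/2\pi)\,dt\wedge dI$. This is the stated formula, with $H_0'=\Theta/2\pi$.

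It remains to see that $\Theta$ is not constant. For small $r$, the strip $\Sigma_r$ has the form \eqref{ansatz} with $R=e^{v\hat e_3}$ and $u$ even in $s$. By periodicity, $\|u\|_{C^3(\cS)}\to0$ as $r\to0$. By item (4) of Proposition \ref{pro:reduction}, $\Sigma_r$ comes from an orbit with small $y\ne0$. If $\Theta$ were constant, $2\pi\,{\rm Per}(r)$ would lie in the countable set $\Theta\Z+2\pi\Z$ for all small $r$. Then ${\rm Per}$ would be constant, a contradiction. We take for $J$ any interval on which $\Theta'\neq0$.
\end{proof}

\subsection{The perturbed ball}

From now on $\delta$ is fixed.

\begin{proposition}\label{pro:perturbed}
After shrinking $J$, the following holds for $g$ close to $g_0$. There is an embedding $\Psi_0$ of $\cM=\SO\times J\times\T$ into $\cP'$, commuting with $\iota$, such that
\begin{equation}\label{Omega}
\Psi_0^*\,d\lambda_g=\Omega:=d(I\sigma-H\,dt),\qquad H\circ\iota=H,
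\end{equation}
and $H\to H_0$ in $C^{k-10}$ as $g\to g_0$.
\end{proposition}

\begin{proof}
We apply Moser's deformation argument on the slices $t={\rm const}$. Put $\vartheta=\lambda_g-\lambda_{g_0}$. For $\tau\in[0,1]$ the form $d(I\sigma+\tau\vartheta)$ is symplectic on each slice. Let $V_\tau$ be the vector field tangent to the slices whose contraction with this form is $-\vartheta$ on them, and let $\Psi_0$ be the time-one map of $V_\tau$. On each slice, $\Psi_0^*(I\sigma+\vartheta)=I\sigma+dS$, where $S$ is the integral of $(I\sigma+\tau\vartheta)(V_\tau)$ along the flow. Hence
$$\Psi_0^*(I\sigma-H_0\,dt+\vartheta)=I\sigma-H\,dt+dS$$
for some function $H$. The construction is compatible with $\iota$, and $V_\tau$ and $S$ tend to zero with $\vartheta$.
\end{proof}

The kernel of $\Omega$ is one-dimensional. So, up to parametrization, the orbits of $Z$ in $\Psi_0(\cM)$ are those of the time-periodic Hamiltonian $H$ on $(\SO\times J,\,d(I\sigma))$. The flow of $H_0$ is $R\mapsto R\,e^{tH_0'(I)\hat e_3}$. It fixes $I$ and the \emph{axis} $x=Re_3\in\S^2$. The involution $\iota$ sends $x$ to $-x$.

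\section{The periods of an even Hamiltonian on the sphere}\label{sec:period}

Let $E$ be a smooth function on $\S^2$. A regular component of a level set of $E$ belongs to a family of closed curves $\Gamma_e\subset\{E=e\}$. These are trajectories of the Hamiltonian flow of $E$, with period
$$T(e)=\int_{\Gamma_e}\frac{d\ell}{|\nabla E|}.$$
For a height function $T$ is constant. We show next, with polynomial bounds, that this cannot happen when $E$ is even. In this section $C$ denotes absolute constants, and $L$ is larger than an absolute constant.

\begin{lemma}\label{lem:twist}
Suppose that $E(-x)=E(x)$, that $\max E-\min E\ge1/2$, and that $\|E\|_{C^5}\le L$. Then there is a component $\Gamma_e$ of a level set such that $|\nabla E|\ge L^{-C}$ on $\Gamma_e$ and $|T'(e)|\ge1$.
\end{lemma}

\begin{proof}
{\bf Step 1:} \emph{A regular curve.}

We begin with a simple case of the quantitative Sard theorem \cite{Yo}. Cover $\S^2$ by $Cs^{-2}$ coordinate squares of side $s=L^{-3/2}$. On each of them, let $Q$ be a second order Taylor polynomial of $E$. The points of the square where $|\nabla E|\le L^{-2}=Ls^2$ lie in the convex set $\{|\nabla Q|\le CLs^2\}$. So the values of $E$ at these points lie in an interval of length $CLs^3$. All these intervals have total length at most $CLs<1/2$. Hence some level set has a component $\Gamma_{e_0}$ on which $|\nabla E|\ge L^{-2}$.

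In each disk of radius $L^{-4}$ centered on $\Gamma_{e_0}$, the level set is a single, almost straight arc. Thus each side of $\Gamma_{e_0}$ contains a disk of radius $L^{-C}$, and both its length and $T(e_0)$ are at most $L^C$.

{\bf Step 2:} \emph{A family of curves that does not collapse.}

A regular component $\Gamma$ of a level set is disjoint from $-\Gamma$. Otherwise $\Gamma=-\Gamma$, and the antipodal map would interchange the two sides of $\Gamma$, which is impossible since $E$ is even. Let $\Delta$ be the side of $\Gamma_{e_0}$ that does not contain $-\Gamma_{e_0}$. Changing the sign of $E$ if necessary, we assume that $E$ increases out of $\Delta$. We continue $\Gamma_e$ for $e\ge e_0$ by the flow of $\nabla E/|\nabla E|^2$. Since $\Gamma_e$ never meets $-\Gamma_e$, it separates $\Delta$ from $-\Delta$. Therefore
\begin{equation}\label{diam}
{\rm diam}\,\Gamma_e\ge L^{-C}.
\end{equation}

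The minimum of $|\nabla E|^2$ on $\Gamma_e$ is $CL$-Lipschitz in $e$, and tends to zero at the end of the maximal family. Let $\eta=L^{-C_1}$, where the absolute constant $C_1$ is large compared with the exponents $C$ below; these do not depend on $C_1$. Let $e_1$ be the first value at which $\min_{\Gamma_e}|\nabla E|=\eta^2$. Then $e_1-e_0\ge L^{-6}$.

It suffices to show that $|T'|\ge1$ somewhere on $[e_0,e_1]$. Suppose not. Then $T(e_1)\le T_*:=L^C$. We call a point of $\Gamma_{e_1}$ \emph{slow} if $|\nabla E|\le\eta$ at it.

{\bf Step 3:} \emph{Each slow point is near a saddle of level greater than $e_1$.}

Take an area preserving chart $\xi$ centered at a slow point. In it, the Hamiltonian flow is
$$\xi'=O(\eta)+M\xi+O(L|\xi|^2),$$
where ${\rm tr}\,M=0$ and $\det M=\det D^2E(0)$. Assume that $\det M\ge-T_*^{-2}$. Since $M^2=-(\det M)\,{\rm Id}$, we then have $\|e^{tM}\|\le L^C$ for $t\in[0,T_*]$. Variation of constants gives $\sup|\xi|\le L^C(\eta+\sup|\xi|^2)$ on each interval $[0,t]\subset[0,T_*]$. By continuity, $|\xi|\le L^C\eta$ during a whole period, in contradiction with \eqref{diam}.

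So $\det D^2E(0)\le-L^{-C}$. By the inverse function theorem, the slow point lies within distance $L^C\eta$ of a saddle $p$ at which the same kind of bound holds. Completing squares in Taylor's formula, as in the proof of the Morse lemma, we obtain coordinates on a disk of radius $L^{-C}$ around $p$ such that
$$E-E(p)=\xi_1\xi_2.$$
This chart and its inverse have $C^2$ norm at most $L^C$. After shrinking them, the disks around different saddles are disjoint.

We claim that $E(p)>e_1$. If $E(p)=e_1$, the slow point lies on a coordinate axis, and so $p\in\Gamma_{e_1}$. If $E(p)<e_1$, then $E$ decreases along the segment from the slow point to $p$, from $e_1$ to $E(p)\ge e_1-L^C\eta^2>e_0$. This segment enters the annulus $\bigcup_{e_0\le e\le e_1}\Gamma_e$ and cannot leave it. Both cases are impossible, because the annulus contains no critical point.

{\bf Step 4:} \emph{The derivative of the period.}

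Choose a metric on $\S^2$ that equals $d\xi_1^2+d\xi_2^2$ on the disks of half the radius, and that is bounded by $L^C$ in $C^1$ together with its inverse. Let $V$ be the multiple of the gradient of $E$ in this metric for which $dE(V)=1$. Then
$$T'(e)=\int_{\Gamma_e}\dive V\,dt,$$
where the divergence refers to the round area form and $dt=d\ell/|\nabla E|$. Away from the slow points, $|\dive V|\le L^C\eta^{-2}$. At the slow points $V=(\xi_2,\xi_1)/|\xi|^2$ and $|\xi|\ge L^{-C}\eta^2$, so
$$\dive V=-\frac{4\xi_1\xi_2}{|\xi|^4}+O(L^C\eta^{-2}).$$
The first term is positive, by Step 3.

Consider now the branch of hyperbola that contains a point with $|\nabla E|=\eta^2$. Its vertex has $|\xi|=r_0\le L^C\eta^2$. Its part $|\xi|\le2r_0$ consists of slow points and is run through in time at least $L^{-C}$, and there the first term is at least $1/(8r_0^2)$. Since $T(e_1)\le L^C$, we conclude that
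$$T'(e_1)\ge L^{-C}\eta^{-4}-L^C\eta^{-2}>1.$$
This contradiction proves the lemma.
\end{proof}

\section{Normal forms}\label{sec:normal}

In this section and the next one, $H$ is any $\iota$-invariant function of class $C^m$ on $\cM$, and $\Omega$ is given by \eqref{Omega}. We use two models. Each one is a compact manifold $Y$ with a free action $p\mapsto p\cdot\theta$ of $\T^d$ and an $\R^d$-valued $1$-form $\sigma$.
\begin{enumerate}
\item[i)] The \emph{spherical} model: $d=1$, $Y=\SO$, $p\cdot\theta=p\,e^{\theta\hat e_3}$, and $\sigma$ is as before.
\item[ii)] The \emph{toral} model: $d=2$, $Y=\T^2$, and $\sigma=(d\theta_1,d\theta_2)$.
\end{enumerate}
We write $\partial_\theta$ for the generators of the action, and give $Y$ the bi-invariant metric for which they are orthonormal.

The constants are chosen in the following order. First, $A$ is a large absolute constant. Then $m$ is an integer that is large in terms of $A$. The letter $C$ in an exponent denotes an absolute constant, \emph{independent of $A$ and $m$}. The constants implicit in $\lesssim$ may depend on $A$, $m$, $J$ and the order of the derivatives involved. Finally, $\Lambda$ is always larger than a threshold that depends only on $A$, $m$ and $J$.

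\begin{definition}\label{def:window}
A \emph{window} of order $\Lambda$ and frequency $\alpha\in\R^d$ is a smooth embedding
$$\Psi:Y\times\{I\in\R^d:|I-I_0|<1/\Lambda\}\times\T\to\cM$$
that preserves $t$ and satisfies $\Psi^*\Omega=d(I\cdot\sigma-G\,dt)$, where, for some function $G_0(I)$:
\begin{enumerate}
\item the derivatives of order $j$ of $G$ and $G_0$ are bounded by $\Lambda^j$, for $1\le j\le m$;
\item $|G-G_0|\le\Lambda^{-A}$;
\item $DG_0(I_0)=\alpha$ and $\|D^2G_0(I_0)^{-1}\|\le\Lambda$;
\item $|l\cdot\alpha+l_0|\ge\Lambda^{-1}|l|^{-3}$ for all $l\in\Z^d\setminus\{0\}$ and $l_0\in\Z$.
\end{enumerate}
In the spherical case we also require that the range of $I$ lie in $J$, that $\Psi$ commute with $\iota$, and that $G\circ\iota=G$.
\end{definition}

Note that $\|(D^2G_0)^{-1}\|\le2\Lambda$ for $|I-I_0|\le\Lambda^{-5}$, by (1) and (3).

\subsection{Averaging}

Fix a window, and put $r=\Lambda^{-20}$. On the region $|I-I_0|\le2r$ we use the \emph{scaled metric}, in which lengths in $Y\times\T$ are multiplied by $\Lambda^2$ and lengths in $I$ by $1/r$. We write $f=\mathcal O(\eta)$ if $f$ is smooth and its scaled derivatives of every order $j\ge0$ are $\lesssim\eta$. If $f=\mathcal O(\eta)$, then its Hamiltonian vector field $X_f$ is $\mathcal O(\Lambda^{22}\eta)$ in the scaled metric. We call a function \emph{invariant} if it is $\T^d$-invariant and independent of $t$.

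\begin{lemma}\label{lem:average}
On $|I-I_0|\le r$ there is an embedding $\Phi$ that preserves $t$, is $\mathcal O(\Lambda^{37-A})$-close to the identity, and satisfies $(\Psi\circ\Phi)^*\Omega=d(I\cdot\sigma-G'dt)$, with
$$G'=G_0^\flat(I)+h+\rho.$$
Here $h=\mathcal O(\Lambda^{-A})$ is invariant, the scaled derivatives of $\rho$ of orders $0,\dots,m$ are $\lesssim\Lambda^{-m}$, and $|D^j(G_0^\flat-G_0)|\lesssim\Lambda^{2j-m}$ for $j\le m$. In the spherical case, $\Phi$ commutes with $\iota$, and $G'$ and $h$ are $\iota$-invariant.
\end{lemma}

\begin{proof}
We regularize $G_0$ and $G-G_0$ at scale $\Lambda^{-2}$, using kernels whose moments of orders $1,\dots,m$ vanish. This gives a smooth function $G^\flat=G_0^\flat+\mathcal O(\Lambda^{-A})$, which we can take $\iota$-invariant in the spherical case. The derivatives of order $j\le m$ of $G-G^\flat$ and $G_0-G_0^\flat$ are $\lesssim\Lambda^{2j-m}$. Also, $DG_0^\flat-\alpha=\mathcal O(\Lambda^2r)$ for $|I-I_0|\le2r$.

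Consider a Hamiltonian $F=G_0^\flat+h+f$, where $h=\mathcal O(\Lambda^{-A})$ is invariant and $f=\mathcal O(\eta)$ with $\eta\le\Lambda^{-A}$. Let $\bar f$ be the average of $f$ under $\T^d\times\T$. We solve
$$(\alpha\cdot\partial_\theta+\partial_t)\chi=f-\bar f$$
by Fourier series for this action, with $\chi$ of average zero. The component of $f$ of index $(l,l_0)\ne0$ is $\mathcal O(\Lambda^{14}|(l,l_0)|^{-7}\eta)$. By item (4) of Definition \ref{def:window}, the series converges and $\chi=\mathcal O(\Lambda^{15}\eta)$.

Let $\Phi^\tau$ be the flow of $X_\chi$, with $t$ frozen. For $\tau\in[0,1]$ it is $\mathcal O(\Lambda^{37}\eta)$-close to the identity. The map $\Phi^1$ transforms $F$ into the Hamiltonian
$$F^+=F-\int_0^1\dot\chi\circ\Phi^\tau\,d\tau,\qquad \dot\chi:=\partial_t\chi+X_F\chi.$$
For $A\ge38$ we have
$$\dot\chi=f-\bar f+(DG_0^\flat-\alpha)\cdot\partial_\theta\chi+X_{h+f}\chi=f-\bar f+\mathcal O(\eta/\Lambda),$$
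since the last two terms of the middle expression are $\mathcal O(\Lambda^{19}r\eta)$ and $\mathcal O(\Lambda^{37-A}\eta)$. Moreover, $\dot\chi\circ\Phi^\tau-\dot\chi=\mathcal O(\Lambda^{37}\eta^2)$. Therefore
$$F^+=G_0^\flat+(h+\bar f)+\mathcal O(\eta/\Lambda).$$

We perform this step $m$ times, starting from $G^\flat$ and reducing the radius by $r/m$ each time. Let $\Phi$ be the composition of the resulting maps. We take for $\rho$ the last remainder plus $(G-G^\flat)\circ\Phi$. In the spherical case, $\iota$ reverses $\partial_\theta$, $\partial_t$ and $d(I\sigma)$. So each $\chi$ is odd under $\iota$, and its flow commutes with $\iota$.
\end{proof}

\subsection{The alternative}

A \emph{refinement} of a window $\Psi$ of order $\Lambda$ is a window of order $\Lambda^{21}$, with the same model and frequency, that is a restriction of the map $\Psi\circ\Phi$ of Lemma \ref{lem:average}.

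\begin{proposition}\label{pro:alternative}
Every toral window has a refinement. If a spherical window of order $\Lambda$ has no refinement, then $\cM$ has a toral window of order at least $\Lambda$.
\end{proposition}

\begin{proof}
In the spherical case, $h$ is a function of $(x,I)$ that is even in $x\in\S^2$. Write $h=\bar h(I)+h_1$, where $h_1(\cdot,I)$ has mean zero on $\S^2$. In the toral case $h=\bar h$, and we put $h_1=0$. Set
$$K_0=G_0^\flat+\bar h,\qquad \mu=\sup_{|I-I_0|\le r}|h_1|\lesssim\Lambda^{-A}.$$
Since $\|K_0-G_0\|_{C^2}\lesssim\Lambda^{40-A}$, we have $\|(D^2K_0)^{-1}\|\le3\Lambda$ for $|I-I_0|\le r$. Also, $DK_0(I_0')=\alpha$ at some point $I_0'$ with $|I_0'-I_0|\le r/2$. The derivatives of order $j$ of $G'$ and $K_0$ are $\lesssim\Lambda^{20j}$, for $1\le j\le m$.

{\bf Case 1:} $\mu\le\frac12\Lambda^{-21A}$.

Since $m>21A$, we have $|G'-K_0|\le\Lambda^{-21A}$. So, the restriction of $\Psi\circ\Phi$ to $|I-I_0'|<\Lambda^{-21}$ is a refinement. This covers all toral windows.

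{\bf Case 2:} $\mu>\frac12\Lambda^{-21A}$.

Interpolating between $|h_1|\le\mu$ and $h_1=\mathcal O(1)$, we get $h_1=\mathcal O(\mu^{1-1/(21A)})=\mathcal O(\Lambda\mu)$. So $E=h_1/\mu$ satisfies $|D^jE|\lesssim\Lambda^{20j+1}$ for all $j$. These exponents do not involve $A$, which is essential below.

We call a function \emph{moderate} if its derivatives of each order $j\ge0$ are $\lesssim\Lambda^{C(j+1)}$. This property is preserved by sums, products, composition, differentiation and integration over bounded intervals. It is also preserved by taking reciprocals or inverse maps, as long as the function or the Jacobian is at least $\Lambda^{-C}$ in absolute value.

Choose $I_1$ with $|I_1-I_0|\le r-\Lambda^{-22}$ and $\max|E(\cdot,I_1)|\ge1/2$. Lemma \ref{lem:twist} applies to $E(\cdot,I_1)$, with $L=\Lambda^C$. It gives a curve $\Gamma$ on which $|\nabla E|\ge\Lambda^{-C}$ and $|T'|\ge1$. As in Step 1 of its proof, $\Gamma$ has a tubular neighborhood of width $\Lambda^{-C}$ that misses a disk of radius $\Lambda^{-C}$, and its length and its period lie between $\Lambda^{-C}$ and $\Lambda^C$.

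We now construct action-angle coordinates near $\Gamma$. Over the tubular neighborhood, a moderate section of $\SO\to\S^2$ gives an angle $\theta$ such that $\sigma=d\theta+\varpi$, where $\pm d\varpi$ is the area form of $\S^2$. Let $\psi\in\T$ be the normalized arc length of the nearest point of $\Gamma$. Then $(\theta,\psi,I,E)$ are moderate coordinates, with $(I,E)$ in a disk of radius $\Lambda^{-C}$. Let $f(\psi,I,E)$ be the coefficient of $d\psi$ in $I\sigma$, and let $I_2(I,E)$ be its mean in $\psi$. By Stokes' theorem, $\partial I_2/\partial E=\pm IT/2\pi$. So $E$ is a moderate function of $(I,I_2)$ on a disk of radius $\Lambda^{-C}$, and at its center
\begin{equation}\label{second}
\Big|\frac{\partial^2E}{\partial I_2^2}\Big|=\frac{4\pi^2\,|T'|}{I^2\,T^3}\ge\Lambda^{-C}.
\end{equation}
Let $S$ be the primitive of $f-I_2$ in $\psi$ that vanishes at $\psi=0$. Then
$$I\sigma-dS=I\,d\theta+I_2\,d\psi+q_1\,dI+q_2\,dI_2,$$
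where $q_1,q_2$ are moderate functions of $(\psi,I,I_2)$. With $\theta_1=\theta-q_1$ and $\theta_2=\psi-q_2$, we obtain
$$d(I\sigma)=d(I\,d\theta_1+I_2\,d\theta_2).$$
Comparing the volume forms of the two sides gives $|\partial\theta_2/\partial\psi|\ge\Lambda^{-C}$. As $\psi\mapsto\theta_2$ has degree one, $(\theta_1,\theta_2,I,I_2)$ are moderate coordinates.

In them, $G'=K+\rho$ with $K=K_0(I)+\mu E(I,I_2)$. We have $|K_0''|\ge1/(3\Lambda)$ and $\mu\lesssim\Lambda^{-A}$, and $A$ is large compared with the exponents $C$. So, by \eqref{second}, at the center of the disk
$$|\det D^2K|\ge\mu\Lambda^{-C}-\mu^2\Lambda^{C}\ge\tfrac12\,\mu\Lambda^{-C},$$
and hence $\|(D^2K)^{-1}\|\le\Lambda^{22A}$ there. On the concentric disk of radius $\Lambda^{-23A}$ this bound persists up to a factor $2$, and the image of that disk under $DK$ contains a disk of radius $\Lambda^{-46A}$.

In any unit disk of $\R^2$, the vectors $\alpha'$ that violate one of the inequalities $|l\cdot\alpha'+l_0|\ge\gamma|l|^{-3}$ form a set of area $\lesssim\gamma\sum_{l\neq0}|l|^{-3}\lesssim\gamma$. Thus the image of $DK$ contains a vector $\alpha'$ that satisfies all of them with $\gamma=\Lambda^{-100A}$. Around its preimage we have a toral window of order $\Lambda^{100A}$. Indeed, item (1) of Definition \ref{def:window} holds because the coordinates are moderate, and item (2) holds because $|\rho|\lesssim\Lambda^{-m}$ and $m>100A^2$.
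\end{proof}

\section{Closed orbits}\label{sec:closed}

A window contains closed orbits of all periods in a range that depends on its order.

\begin{lemma}\label{lem:closed}
Consider a window of order $\Lambda$ and frequency $\alpha$. Let $n\in\Z$ and $l\in\Z^d$ satisfy $\Lambda^{20}\le n\le\Lambda^{420}$ and $|l/n-\alpha|\le\Lambda^{-7}$. Then $G$ has a $2\pi n$-periodic orbit $(p(t),I(t))$ such that, for all $t$,
$$|I(t)-I_0|\le\Lambda^{-5},\qquad {\rm dist}\big(p(t),\,p(0)\cdot(tl/n)\big)\le\Lambda^{-2}.$$
\end{lemma}

\begin{proof}
There is $I_*$ with $|I_*-I_0|\le2\Lambda^{-6}$ and $DG_0(I_*)=l/n$. We consider initial data $(p,I)$ with $|I-I_*|\le\Lambda^{-500}$, and times $t\in[0,2\pi n]$. The flow $(p,I)\mapsto(p\cdot tDG_0(I),I)$ of $G_0$ and its inverse have $C^2$ norm at most $\Lambda^C$. By interpolation, $\|G-G_0\|_{C^2}\lesssim\Lambda^{2-A/2}$. Composing the flow of $G$ with the inverse flow of $G_0$, we see that the two flows differ by at most $\Lambda^{C-A/2}$ in $C^1$. In particular, the stated bounds hold on $[0,2\pi n]$ for all these initial data.

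Let $(p',I')$ be the point reached at time $2\pi n$. In the spherical case, write $p'=(p\,e^{\hat\zeta})\cdot\theta$, with $\zeta=(\zeta_1,\zeta_2,0)$ and $\theta$ small. In the toral case, write $p'=p\cdot\theta$ and put $\zeta=0$. Up to errors $\Lambda^{C-A/2}$ in $C^1$, we have $\zeta=0$ and $\theta=2\pi(nDG_0(I)-l)$. So the equation $\theta=0$ has a unique solution $I=I(p)$, of class $C^1$, and along it $\|\zeta\|_{C^1(Y)}\le\Lambda^{C-A/2}$.

Let $S(p)$ be the integral of $I\cdot\sigma-G\,dt$ along the orbit from $(p,I(p))$ to $(p',I')$. Then
$$dS=I'\cdot(p')^*\sigma-I\cdot\sigma.$$
Since $Y$ is compact, $S$ has a critical point. In the toral case $p'=p$, so $I'=I$ at that point. In the spherical case, differentiating $p'=p\,e^{\hat\zeta}$ in the direction $p\,\hat\xi$ gives
$$dS(p\,\hat\xi)=(I'-I)\,\xi_3-I'\langle\zeta\times\xi,e_3\rangle+O\big(\|\zeta\|_{C^1}\,|\zeta(p)|\,|\xi|\big).$$
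At the critical point, the choice $\xi=e_3\times\zeta$ shows that $\zeta=0$, and then $\xi=e_3$ shows that $I'=I$. In both cases the orbit closes.
\end{proof}

\begin{theorem}\label{th:orbits}
Let $J\subset(0,\infty)$ be a compact interval, and let $H_0\in C^m(J)$ satisfy $H_0''\ne0$ on $J$. Let $H$ be $\iota$-invariant and close enough to $H_0$ in $C^m(\cM)$. Then there are $c,\varrho>0$ and a family of closed orbits of $H$ in $\cM$ such that:
\begin{enumerate}
\item no two of them are $\varrho$-close;
\item for all large $N$, the number of those with period at most $2\pi N$ is finite and at least $cN^2$.
\end{enumerate}
Moreover, $H$ has an orbit that stays in $\cM$ for all times and is not closed.
\end{theorem}

\begin{proof}
We call a window \emph{persistent} if it begins an infinite sequence of successive refinements. We say that an orbit has \emph{rotation vector} $\omega\in\R^d$ in a window of order $\Lambda$ if it stays in the region $|I-I_0|\le1/(2\Lambda)$, and ${\rm dist}(p(t),p_0\cdot t\omega)\le1/10$ for some $p_0$ and all $t$.

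Consider a persistent window, of order $\Lambda$ and frequency $\alpha$. We claim that it contains a $2\pi n$-periodic orbit of rotation vector $l/n$ whenever
\begin{equation}\label{range}
n\ge\Lambda^{20},\qquad |l/n-\alpha|\le n^{-2/5}.
\end{equation}
Indeed, the windows of the sequence have orders $\Lambda_i=\Lambda^{21^i}$, so $\Lambda_i^{20}\le n\le\Lambda_i^{420}$ for some $i$, and then $n^{-2/5}\le\Lambda_i^{-8}$. Lemma \ref{lem:closed} applies in that window. The claim follows, because the successive maps $\Phi$ move points by a total distance $\lesssim\sum_i\Lambda_i^{37-A}$.

If $\omega\ne\tilde\omega$, the paths $p_0\cdot t\omega$ and $\tilde p_0\cdot t\tilde\omega$ are at distance at least $1$ at some time. Since $t\in\T$ is one of the coordinates, orbits with different rotation vectors in the same window are not $\varrho$-close in $\cM$, for some $\varrho>0$ that depends only on the window. Likewise, a $2\pi n$-periodic orbit of rotation vector $\omega$ must have $n\omega\in\Z^d$. We will take one orbit for each rotation vector in a bounded set. This gives (1) and the finiteness in (2), and it remains to count the rotation vectors.

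Fix a compact interval $J'$ in the interior of $J$, and a large $\Lambda$ depending on $H_0$. The set $\mathcal D$ of the numbers $\alpha\in H_0'(J')$ that satisfy item (4) of Definition \ref{def:window} has positive measure. If $H$ is close enough to $H_0$, the identity map restricts to a spherical window of order $\Lambda$ and frequency $\alpha$, for every $\alpha\in\mathcal D$.

{\bf Case 1:} \emph{All these windows are persistent.}

They share the same coordinates, so a single $\varrho$ serves for all of them. By Dirichlet's theorem, each $\alpha\in\mathcal D$ satisfies $|\alpha-l/n|\le1/(nN)$ for some $n\le N$. The numbers for which this happens with $n\le c_1N$ form a set of measure $O(c_1)$, which is less than half the measure of $\mathcal D$ if $c_1$ is small. The rest of $\mathcal D$ is covered by intervals of length at most $2/(c_1N^2)$. For large $N$, their centers $l/n$ satisfy \eqref{range} for some $\alpha\in\mathcal D$. So there are at least $cN^2$ different rotation vectors with $n\le N$.

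{\bf Case 2:} \emph{One of them is not persistent.}

By Proposition \ref{pro:alternative} there is a toral window, and it is persistent. For each large prime $n$, at least $n^{6/5}$ vectors $l/n\notin\Z^2$ satisfy \eqref{range}, and different primes give different vectors. The primes in $[N/2,N]$ provide at least a constant times $N^{11/5}/\log N$ rotation vectors. This proves (2).

Finally, fix a persistent window and let $l/n\to\alpha$. A subsequence of the closed orbits converges to an orbit of rotation vector $\alpha$. It is not closed, since $n\alpha\notin\Z^d$ for all $n\ge1$.
\end{proof}

\section{Free boundary minimal annuli: proof of Theorem \ref{main}}\label{sec:proof}

\subsection{From closed orbits to annuli}

Let $m$ be as in Section \ref{sec:normal}, and put $k=m+10$ and $m_0=2k+5$. Fix $\delta$, $J$ and $H_0$ as in Sections \ref{sec:strips} and \ref{sec:ham}. If $\varepsilon$ is small, then Theorem \ref{th:orbits} applies to the Hamiltonian of Proposition \ref{pro:perturbed}. We obtain a family of closed orbits of $Z$ in $\cP'$. After decreasing $\varrho$, no two of them are $\varrho$-close in $\cP$.

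Let $z$ be one of these orbits, with least period $v_0$. Its strip $X$ descends to a free boundary minimal immersion of the annulus $\cS/(v\sim v+v_0)$, which is smooth by elliptic regularity. Its second fundamental form is bounded independently of $z$, because $u$ is small in $C^2$. The functions $\lambda_g(Z)$ and $dt(Z)$ lie between positive constants on $\Psi_0(\cM)$. So the area of the annulus is comparable to the period of the orbit in $t$.

The annulus is prime. Indeed, suppose that it covers another immersed surface, and let $\psi$ be a deck transformation of $\cS$ over that surface. Then $X\circ\psi=X$. A map $(s,v)\mapsto(-s,v_1-v)$ has a fixed point, so it is not a deck transformation. By Lemma \ref{lem:faithful}, $\psi$ is the translation by a multiple of $v_0$. Hence the covering is trivial.

We next bound the number of annuli of the family in one congruence class. The isometry group of $g$ is compact in the $C^1$ topology. Cover it by finitely many sets, say $M$, in such a way that
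$$\|F_2\circ F_1^{-1}-{\rm id}\|_{C^1}\le\min\{\delta,\ \varrho/(2C_\delta)\}$$
whenever $F_1,F_2$ belong to the same set. Suppose that more than $2M$ orbits give congruent annuli. Then three of these annuli, with orbits $z_1,z_2,z_3$, are images of one annulus under isometries from the same set. By Lemma \ref{lem:faithful}, for $i=2,3$, either $z_i$ or $\iota z_i$ is $\varrho/2$-close to $z_1$. The first option is excluded by the choice of $\varrho$. So $\iota z_2$ and $\iota z_3$ are $\varrho$-close, and then so are $z_2$ and $z_3$, a contradiction.

We keep one annulus from each congruence class. By item (2) of Theorem \ref{th:orbits}, their areas are unbounded, and the number of those with area at most $a$ is at least $c\,a^2$, for some $c>0$ and all large $a$. This proves Theorem \ref{main}. \qed

\medskip
\noindent\emph{Proof of Corollary \ref{cor:balls}.} A body as in (1) is the image of $\B^3$ under a diffeomorphism that is close to the identity in $C^{m_0+1}$. For (2), pull back the metric by $x\mapsto\exp_p(rx)$ and divide it by $r^2$. The result converges smoothly to $g_0$ as $r\to0$, uniformly in $p$. \qed

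\medskip
\noindent\emph{Proof of Corollary \ref{cor:strips}.} Take the strip of the non-closed orbit of Theorem \ref{th:orbits}. By Lemma \ref{lem:faithful}, it admits no non-trivial deck transformation. \qed

\subsection{Discussion and open problems}

Theorem \ref{main} is local in the space of metrics, and we have made no attempt to optimize $m_0$ or to compute $\varepsilon$. The natural global statement is not proved here.

\medskip
\noindent{\bf Open problem:} \emph{Does every smooth strictly convex body of $\R^3$ contain infinitely many non-congruent prime free boundary minimal annuli?}
\medskip

Our argument starts from an almost integrable family of strips whose period is not constant, and we know of no such family in a general convex body. We also do not know whether a single neighborhood of $g_0$ contains a perturbed annulus for \emph{every} rational period in some interval. The periods obtained above are close to Diophantine frequencies.

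\end{document}
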